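\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,array,hyperref}
\usepackage[top=24mm,right=28mm,bottom=24mm,left=28mm]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\O}{\Omega}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\fpr}{{\rm fpr}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{deff}{Definition}

\begin{document}

\title[Regularity of mixed pairs]{On the regularity of mixed pairs of irreducible subgroups of finite classical groups}
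\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair $(H,K)$ of subgroups of a finite group $G$ is regular if $H \cap K^g = 1$ for some $g \in G$. Let $G$ be an almost simple classical group whose natural module has dimension $n \geqs 15$. Burness and Wang recently proved that any two maximal subgroups in Aschbacher's collection $\mathcal{S}$ form a regular pair. We show that only one of the two subgroups needs to lie in $\mathcal{S}$: the other can be any non-subspace maximal subgroup. The bound on $n$ is unchanged, and it is best possible. We also show that a random $g$ has the required property with probability tending to $1$ as $|G|$ tends to infinity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper concerns the following notion, due to Anagnostopoulou-Merkouri and Burness \cite{AB}.

\begin{deff}
A tuple $(H_1, \ldots, H_t)$ of core-free subgroups of a finite group $G$ is \emph{regular} if $\bigcap_i H_i^{g_i} = 1$ for some $g_1, \ldots, g_t \in G$.
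\end{deff}

If every $H_i$ is equal to $H$, this says that the base size $b(G,H)$ of the action of $G$ on $G/H$ is at most $t$. So each theorem on base sizes suggests a stronger statement, in which the subgroups need not be conjugate.

Let $G$ be an almost simple classical group over $\F_q$ with socle $G_0$ and natural module $V$ of dimension $n$. By Aschbacher's theorem \cite{asch}, and apart from some low-dimensional complications, a core-free maximal subgroup of $G$ is either \emph{geometric} (it belongs to one of the collections $\mathcal{C}_1, \ldots, \mathcal{C}_8$), or it belongs to a collection $\mathcal{S}$ of almost simple irreducible subgroups. Following \cite{FPR1}, we call a core-free maximal subgroup $K$ \emph{non-subspace} if $K \cap G_0$ lies in a maximal subgroup of $G_0$ that is irreducible on $V$ and is not a subgroup $\OO_n^{\pm}(q)$ of $\Sp_n(q)$ with $q$ even. For $n \geqs 15$, these include all the subgroups in $\mathcal{S}$, as well as imprimitive groups, field extension and subfield groups, tensor product groups and stabilisers of forms.

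Anagnostopoulou-Merkouri has shown that every $5$-tuple of non-standard subgroups of a classical group is regular (see the account in \cite[Section 1]{BW}). Much more is known inside $\mathcal{S}$. Burness, Guralnick and Saxl \cite{BGS} computed $b(G,H)$ for all $H \in \mathcal{S}$, and Burness and Wang \cite[Theorem 1]{BW} then classified the non-regular tuples with \emph{every} component in $\mathcal{S}$. There are none when $n \geqs 15$ and $t \geqs 2$ \cite[Corollary 2]{BW}. Our main result reaches this conclusion, in the same range, with just one component in $\mathcal{S}$.

\begin{theorem}\label{t:main}
Let $G$ be a finite almost simple classical group with $n \geqs 15$. Let $H \in \mathcal{S}$ be a maximal subgroup of $G$ and let $K$ be any non-subspace maximal subgroup.
\begin{itemize}
\item[{\rm (i)}] The pair $(H,K)$ is regular.
\item[{\rm (ii)}] The proportion of $g \in G$ with $H \cap K^g = 1$ tends to $1$ as $|G| \to \infty$, uniformly in $H$ and $K$.
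\end{itemize}
\end{theorem}

\begin{corol}\label{c:main}
If $n \geqs 15$ and $t \geqs 2$, then every component of a non-regular $t$-tuple of non-subspace maximal subgroups is geometric.
\end{corol}

\begin{remk}\label{r:main}
The hypotheses of Theorem \ref{t:main} are needed.
\begin{itemize}
\item[(a)] The bound on $n$ is optimal, because $(S_{16},S_{16})$ is non-regular in $\OO_{14}^{+}(2)$ (see \cite{BGS,BW}).
\item[(b)] Neither the condition on $K$ nor the condition on $H$ can be dropped, however large $n$ is. Indeed, $|H||K|>|G|$ if $G = \Sp_n(2)$, $H = S_{n+2}$ and $K$ is the stabiliser of a $1$-space, and also if $G = {\rm L}_n(q)$ and $H=K$ is of type $\Sp_n(q)$.
\item[(c)] We do not classify the non-regular mixed pairs with $n \leqs 14$, nor those in which $K$ is a subspace subgroup.
\end{itemize}
\end{remk}

In \cite{BW}, a pair $(H,K)$ is handled by showing that the probabilistic method of Liebeck and Shalev \cite{LSh} succeeds for both $(H,H)$ and $(K,K)$. This is not available here, since we may have $b(G,K) \geqs 3$. Instead, we sum Burness' bound \cite{FPR1} for fixed point ratios on $G/K$ over the subgroups of $H$ of prime order. The control we need on $H$ comes from the results of Liebeck \cite{L85} and Guralnick and Saxl \cite{GS}, much as in \cite{BGS}.

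Most of the work lies in reaching the optimal bound on $n$, since the probabilistic method really does fail when $n=16$. For example, if $G = \Sp_{16}(2)$, $H = S_{18}$ and $K = \Sp_8(2) \wr S_2$, then the transpositions alone contribute $306/257$ to the relevant sum. In this case we construct a regular orbit from a graph on nine vertices. No machine computation in groups is needed beyond what is contained in the cited results. The numerical bounds are evaluations of explicit expressions.

\vspace{3mm}

\noindent \textbf{Notation.} We follow \cite{KL} for classical groups and the types of their subgroups. We write $q=p^f$ with $p$ prime, $H_0$ for the socle of $H$, $i_r(L)$ for the number of elements of order $r$ in a group $L$, and $N(L)$ for the number of its subgroups of prime order. A unipotent Jordan block of size $i$ is denoted by $J_i$.

\vspace{3mm}

\noindent \textbf{Organisation.} Section \ref{s:prel} collects the results we quote. In Section \ref{s:gen} we prove Theorem \ref{t:main} unless $V$ is the fully deleted permutation module for an alternating group $H_0$, and that case is treated in Section \ref{s:alt}.

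\section{Preliminaries}\label{s:prel}

From now on, $G$, $H$ and $K$ are as in Theorem \ref{t:main}.

\subsection{Classical groups and the collection $\mathcal{S}$}

The definition of $\mathcal{S}$ is the one in \cite[p.3]{KL}. Let $\mathcal{A}$ consist of the subgroups in $\mathcal{S}$ such that $H_0$ is alternating and $V$ is its fully deleted permutation module. Let $\bar{V}$ be the extension of $V$ to an algebraic closure of $\F_q$. For $x \in \PGL(V)$, let $\nu(x)$ be the codimension in $\bar{V}$ of the largest eigenspace of a preimage of $x$.

\begin{thm}\label{t:GSL}
Suppose $H \not\in \mathcal{A}$.
\begin{itemize}
\item[{\rm (i)}] If $x \in H \cap \PGL(V)$ has prime order, then $\nu(x) > \max\{2,\sqrt{n}/2\}$.
\item[{\rm (ii)}] If $n \geqs 64$, then $|H|<q^{2n+4}$ if $G_0$ is symplectic or orthogonal, and $|H|<q^{4n+8}$ otherwise.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is \cite[Theorem 7.1]{GS}. Part (ii) follows from \cite[Theorem 4.2]{L85}. The only exceptions listed there with $n \geqs 64$ are exterior squares for linear and unitary groups, and these satisfy the second bound.
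\end{proof}

A recent refinement of (ii) is given in \cite{BW2}. For $x \in H$ of prime order, let $\a(x)$ be the least number of conjugates of $x$ that generate $\langle H_0,x \rangle$. Since $H_0$ is irreducible,
\begin{equation}\label{e:alpha}
\nu(x) \geqs n/\a(x) \quad \mbox{if $x \in \PGL(V)$.}
\end{equation}
Parts (i)--(iii) of the next result come from \cite[Sections 3--5]{GS}, and part (iv) from \cite{RZ} and \cite[Theorem 3.1]{DPZ}.

\begin{prop}\label{p:alpha}
Let $x \in H$ have prime order $r$.
\begin{itemize}
\item[{\rm (i)}] If $H_0$ is classical of dimension $\ell \geqs 5$, and is not symplectic in characteristic $2$, then $\a(x) \leqs \ell$.
\item[{\rm (ii)}] We have $\a(x) \leqs 4$ if $H_0 = {\rm L}_2(t)$ with $t \geqs 11$, if $H_0 = {\rm U}_3(t)$, or if $H_0 = {\rm L}_4^{\pm}(t)$ and $r$ is odd. If $H_0 = {\rm PSp}_4(t)$ with $t \geqs 5$, then $\a(x) \leqs 5$.
\item[{\rm (iii)}] If $H_0 = F_4(t)$ or ${}^3D_4(t)$, then $\a(x) \leqs 8$.
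\item[{\rm (iv)}] If $H_0$ is sporadic and not a Fischer group, then $\a(x) \leqs 4$. If $H_0$ is a Conway group, then $\a(x) \leqs 3$ for $r=3$, and $\a(x)=2$ for $r \geqs 5$.
\end{itemize}
\end{prop}

Suppose $H_0$ is of Lie type over $\F_t$, but is not a Suzuki or Ree group, and let $\Phi^+$ be the set of positive roots of the ambient algebraic group $X$. Then \cite[Proposition 1.3]{LLS} gives
\begin{equation}\label{e:LLS}
i_2(H) < 2(1+t^{-1})\,t^{\dim X - |\Phi^+|}.
\end{equation}

\subsection{Conjugacy classes}

For an integer $s \leqs n/2$, set
\[
\delta_s = \left\{ \begin{array}{ll}
2s(n-s) & \mbox{if $G_0$ is linear or unitary,} \\
s(n-s) & \mbox{if $G_0$ is symplectic,} \\
s(n-s-1) & \mbox{if $G_0$ is orthogonal.}
\end{array}\right.
\]
The following is a weak form of \cite[Corollary 3.38, Lemma 3.48, Corollary 3.49]{FPR2}.

\begin{prop}\label{p:class}
Let $x \in G$ have prime order $r$. Then $|x^G|>\frac{1}{16}q^{\delta_s}$ in each of the following cases:
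\begin{itemize}
\item[{\rm (i)}] $x \in \PGL(V)$ and $\nu(x) \geqs s$.
\item[{\rm (ii)}] $x \not\in \PGL(V)$, and either $r$ is odd, or $s \leqs n/3$, or $G_0$ is symplectic or orthogonal.
\end{itemize}
Moreover, if $G_0$ is orthogonal and $x \not\in \PGL(V)$, then $|x^G|>\frac{1}{8}q^{(1-1/r)n(n-1)/2}$.
\end{prop}

Now let $G_0$ be symplectic or orthogonal, and put $\sigma=1$ or $0$ respectively. For $x \in G \cap \PGL(V)$, let $d(x)$ be the dimension of its class in the ambient algebraic group. If $x$ has odd prime order, then
\begin{equation}\label{e:dim}
d(x) = \tfrac{1}{2}\Big(n^2 - \sum_i b_i^2\Big) + \big(\sigma - \tfrac{1}{2}\big)(n-o).
\end{equation}
Here, for semisimple $x$, the $b_i$ are the dimensions of the eigenspaces and $o = \dim C_V(x)$. For unipotent $x$, the $b_i$ form the dual of the Jordan partition and $o$ is the number of blocks of odd size.

\begin{lem}\label{l:const}
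Let $G_0$ be symplectic or orthogonal and let $x \in G \cap \PGL(V)$ have prime order $r$. Then $|x^G|>q^{d(x)}/c$, where we may take
\begin{itemize}
\item[{\rm (i)}] $c=2$ if $r=p=2$;
\item[{\rm (ii)}] $c=4$ if $r \ne 2,p$;
\item[{\rm (iii)}] $c=8$ if $r=2 \ne p$, and $c=4$ if in addition $x$ lifts to an involution in $\OO(V)$;
\item[{\rm (iv)}] $c=3^{j+1}$ if $G_0$ is orthogonal, $r=p$ is odd and $x$ has $j$ distinct odd block sizes.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is in \cite[Proposition 3.22]{FPR2}. The rest follows from the centraliser orders in \cite[Chapter 3]{BG}, using $\prod_{i \geqs 1}(1-q^{-2i})>0.68$ (or $0.87$ if $q$ is odd). In (ii), the centraliser has at most $q^i/2$ unitary factors $\GU_a(q^i)$, for a fixed $i$, each of order at most $(1+q^{-i})q^{ia^2}$. So together they cost a factor less than $1.65$, and the $1$-eigenspace costs at most $3/2$. In (iii), the centraliser has at most four components. In (iv), each odd block size gives a factor $\OO_a(q)$ of order at most $\frac{8}{3}q^{a(a-1)/2}$.
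\end{proof}

\subsection{Probabilistic methods}

Let $\fpr(x) = |x^G \cap K|/|x^G|$ be the fixed point ratio of $x$ on $G/K$, and set
\[
\Sigma = \sum_{\langle x \rangle} \fpr(x),
\]
where the sum is over the subgroups of $H$ of prime order. A point of $G/K$ with nontrivial stabiliser in $H$ is fixed by one of these subgroups. Hence the proportion of $g \in G$ with $H \cap K^g \ne 1$ is at most $\Sigma$, and \emph{$(H,K)$ is regular if $\Sigma<1$}. This is a variant of \cite[Lemma 2.1]{AB}. Our main tool is \cite[Theorem 1]{FPR1}, which reads as follows for $n \geqs 15$.

\begin{thm}\label{t:fpr}
If $x \in G$ has prime order, then $\fpr(x)<|x^G|^{-\b}$, where $\b = \frac{1}{2}-\frac{1}{n}-\iota$. Here $\iota=0$, unless $n$ is even and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G_0 = {\rm L}_n^{\pm}(q)$, $K$ is of type $\Sp_n(q)$ and $\iota = 1/n$.
\item[{\rm (ii)}] $G_0 = {\rm PSp}_n(q)$, $K$ is of type $\Sp_{n/2}(q) \wr S_2$ or $\Sp_{n/2}(q^2)$, and $\iota \leqs 1/n$.
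\item[{\rm (iii)}] $G_0 = {\rm P\O}_n^{\pm}(q)$, $K$ is of type $\GL_{n/2}(q)$ or $\GU_{n/2}(q)$, and $\iota = 1/(n-2)$.
\end{itemize}
\end{thm}

In particular, $41/112 \leqs \b<1/2$. Set
\[
T_s = \left(q^{\delta_s}/16\right)^{\b},
\]
so an element covered by Proposition \ref{p:class} has $\fpr(x)<1/T_s$.

\section{Proof of Theorem \ref{t:main}: $H \not\in \mathcal{A}$}\label{s:gen}

Assume $H \not\in \mathcal{A}$. We show that $\Sigma<1$, always taking the smallest value of $\b$ that Theorem \ref{t:fpr} allows for $G_0$. By Theorem \ref{t:GSL}(i),
\begin{equation}\label{e:test}
\Sigma < N(H)/T_s, \quad \mbox{where $s=3$ if $n \leqs 35$, and $s=4$ if $n \geqs 36$.}
\end{equation}

\begin{lem}\label{l:large}
We have $\Sigma<1$ if $n \geqs 64$.
\end{lem}

\begin{proof}
Here $\Sigma<|H|/T_5$ by Theorem \ref{t:GSL}(i). If $G_0$ is symplectic or orthogonal, then $T_5>\frac{1}{4}q^{5n/2-25}$, so Theorem \ref{t:GSL}(ii) gives $\Sigma<4q^{29-n/2}$. Otherwise, $T_5>\frac{1}{4}q^{5n-45}$ and $\Sigma<4q^{53-n}$.
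\end{proof}

\begin{lem}\label{l:cross}
We have $\Sigma<1$ if $n \leqs 63$ and $H_0$ is not of Lie type in characteristic $p$.
\end{lem}

\begin{proof}
The possible representations are listed by Hiss and Malle \cite{HM}, together with their fields and indicators. By inspection, $|\Aut(H_0)|<T_s$ with $s$ as in \eqref{e:test}, unless $(H_0,n,q)$ is in Table \ref{tab:cross} or $q=2$ and $(H_0,n)$ is one of
\[
(A_{10},16), \; ({\rm U}_4(3),20), \; ({\rm Co}_3,22), \; ({\rm Co}_2,22), \; ({\rm Co}_1,24).
\]

\begin{table}[h]
\[
\begin{array}{lllccc} \hline
H_0 & n & q & s & \log_2 N(H) < & \log_2 T_s > \\ \hline
{\rm L}_2(17) & 16 & 2 & 4 & 12.3 & 14.6 \\
A_{10} & 16 & 3 & 3 & 15.9 & 19.4 \\
A_{12} & 16 & 2 \mbox{ (unitary)} & 3 & 22.6 & 27.7 \\
{\rm U}_3(5), \, {\rm J}_1, \, {\rm HS} & 20 & 2 & 5 & 25.5 & 26.0 \\
{\rm U}_6(2) & 21 & 3 & 4 & 35.7 & 44.0 \\
{\rm McL} & 22 & 2 & 6 & 30.8 & 34.7 \\
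{\rm Co}_3 & 22 & 3 & 6 & 38.9 & 56.0 \\
{\rm Co}_2 & 23 & 3 & 6 & 45.3 & 67.6 \\
{\rm Co}_1 & 24 & 3,5 & 6 & 61.9 & 65.0 \\
{\rm Ru} & 28 & 2 & 7 & 37.1 & 57.9 \\ \hline
\end{array}
\]
\caption{Cases in the proof of Lemma \ref{l:cross}}\label{tab:cross}
\end{table}

In each row of the table, Theorem \ref{t:GSL}(i), or \eqref{e:alpha} and Proposition \ref{p:alpha}, give $\Sigma<N(H)/T_s<1$ for the stated $s$. We have used $N(S_{10}) = 59071$, $N(S_{12}) = 6180487$ and $N({\rm HS}.2) \leqs |{\rm HS}|+45375$, and $N(H) \leqs |\Aut(H_0)|$ elsewhere.

Now let $q=2$. If $(H_0,n) = (A_{10},16)$, then $H \leqs S_{10}<\Sp_8(2)<G_0$ is not maximal. If $H_0 = {\rm U}_4(3)$, then elements of odd order have $\nu(x) \geqs 5$, so \eqref{e:LLS} gives
\[
\Sigma<52488/T_3+|H|/(2T_5)<0.32+0.2.
\]

Finally, let $H$ be a Conway group. By \cite{Atlas}, the pair $(i_2(H),i_3(H))$ is bounded by $(2^{25},2^{29})$ if $n=22$, and by $(2^{34},2^{43})$ if $n=24$. By Proposition \ref{p:alpha}(iv), the elements of order $2$ and $3$ contribute at most $i_2(H)/T_6+i_3(H)/T_8<0.1$. If $x$ has prime order $r \geqs 5$, then $e = \dim [V,x] \geqs n/2$. Each nontrivial eigenvalue has at least four images under squaring and inversion, so its multiplicity is at most $e/4$. Now \eqref{e:dim} gives $d(x) \geqs 160$ for $n=22$ and $d(x) \geqs 192$ for $n=24$. Thus $\fpr(x)<2^{-63}$ or $2^{-78}$ respectively, and these elements contribute less than $2^{-16}$.
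\end{proof}

\begin{lem}\label{l:def}
Suppose $n \leqs 63$ and $H_0$ is of Lie type in characteristic $p$. Then $\Sigma<1$, unless possibly $H_0 = \O_9(q)$ and $V$ is the spin module.
\end{lem}

\begin{proof}
Let $H_0$ be defined over $\F_t$, where $t=p^a$, and let $X$ be the ambient algebraic group, of dimension $D$. If $p=2$, we do not distinguish $B_\ell$ from $C_\ell$. By Steinberg's theorem, $\bar{V} = \bigotimes_{i<a} M_i^{(p^i)}$ with each $M_i$ restricted. Since $\bar{V}^{(q)}$ is isomorphic to $\bar{V}$ or its dual, $\dim M_i$ depends only on $i$ modulo $\gcd(a,f)$. So if $k = a/\gcd(a,f)$, then $t \leqs q^k$ and $n$ is the $k$-th power of the dimension of an irreducible $X$-module. Moreover,
\begin{equation}\label{e:order}
|H|<gkfq^{kD},
\end{equation}
where $g=1$ for $X=A_1$, $g=6$ for $X=D_4$, and $g=2$ otherwise. For Suzuki and Ree groups, we may take $g=1$ and halve $D$.

The natural module of a classical group $H_0$ is excluded by the definition of $\mathcal{S}$. We now compare \eqref{e:test} with \eqref{e:order} for the other modules, using L\"ubeck's tables \cite{Lu}, and noting that $G_0$ is linear or unitary unless $V$ is self-dual. We get $\Sigma<1$ except in the following cases, where $X$ is followed by $n$, and $k=1$ unless stated otherwise:
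\begin{itemize}
\item[(a)] $A_1$, $16$ ($k=4$); \ $A_4$, $24$; \ $A_7$, $28$; \ $C_4$, $27$; \ $D_4$, $26$ or $28$.
\item[(b)] $A_5$, $15$; \ $A_6$, $21$; \ $B_5$ or $D_6$, $32$; \ $E_6$, $27$; \ $E_7$, $56$.
\item[(c)] $A_3$, $15$; \ $A_3$, $16$ ($k=2$); \ $A_5$, $20$; \ $D_5$, $16$; \ $F_4$, $25$ or $26$.
\item[(d)] $B_2$, $16$ ($k=2$); \ $C_4$, $26$ ($p=2$); \ $B_4$, $16$.
\end{itemize}

In (a), Proposition \ref{p:alpha} gives $\nu(x) \geqs 4$, and $|H|<T_4$ by \eqref{e:order}.

For the other cases we use two standard observations. If $x \in X$ is semisimple and $\gamma(x) \ne 1$ for a root $\gamma$, then weight spaces for $\mu$ and $\mu+\gamma$ lie in different eigenspaces of $x$. If $x$ is unipotent, then $\nu(x) \geqs \nu(y)$ for all $y$ in the closure of $x^X$, and this closure contains a root element. So for a minuscule module, $\nu(x)$ is at least the least number $s$ of pairs of weights $\{\mu,\mu+\gamma\}$, taken over all roots $\gamma$. In (b), the modules are minuscule, with $s = 4,5,8,6,12$ respectively, and $H \cap \PGL(V)$ consists of inner-diagonal automorphisms. In each case $|H|<T_s$.

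In (c), we define a set $\mathcal{X}$ of elements of prime order containing all the involutions, and we bound $|\mathcal{X}|$ using \eqref{e:LLS}. Then
\begin{equation}\label{e:two}
\Sigma< |\mathcal{X}|/T_{s_1} + |H|/(2T_{s_2}),
\end{equation}
provided that the elements of $H \cap \PGL(V)$ of prime order satisfy $\nu(x) \geqs s_1$ inside $\mathcal{X}$, and $\nu(x) \geqs s_2$ outside it. The data are as follows.
\[
\begin{array}{lllll} \hline
X & n & |\mathcal{X}| < & s_1 & s_2 \\ \hline
A_3 & 15 & 3q^9 & 3 & 4 \\
A_3 & 16 & 3q^{18} & 3 & 4 \\
A_5 & 20 & 3q^{20}+2q^{11} & 4 & 8 \\
D_5 & 16 & 4q^{25} & 4 & 8 \\
F_4 & 25,26 & 4q^{28} & 4 & 8 \\ \hline
\end{array}
\]
The values of $s_1$ come from Theorem \ref{t:GSL}(i), Proposition \ref{p:alpha} or, for $D_5$, the minuscule bound. We now define $\mathcal{X}$ and justify $s_2$.

For $A_3$, let $\mathcal{X}$ be the set of involutions and apply Proposition \ref{p:alpha}(ii). For $F_4$, add the long root elements. Any other unipotent class of odd order has short root elements in its closure, and a nontrivial semisimple element is nontrivial on a short root. A short root gives eight disjoint pairs of weights, so $\nu(x) \geqs 8$.

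For $D_5$, add the elements of odd order that act on the $10$-dimensional module as $(J_2^2,J_1^6)$, $(J_2^4,J_1^2)$ or $(\lambda I_5,\lambda^{-1}I_5)$. Their classes have dimension at most $20$, and there are fewer than $q^{25}$ such elements. Any other unipotent class has $(J_3,J_1^7)$ in its closure, which acts on $V$ as $(J_2^8)$. Any other semisimple element is nontrivial on both roots of a subsystem $D_2$, and this gives eight disjoint pairs of weights.

For $A_5$, add the elements with an eigenspace of codimension $1$ on the $6$-dimensional module. Any other unipotent class has $(J_2^2,J_1^2)$ in its closure, and any other semisimple element is nontrivial on two orthogonal roots. The restriction of $\bar{V}$ to the corresponding subgroup $A_1^2$ has two factors of dimension $4$ and four of dimension $2$. Hence $\nu(x) \geqs 8$, and if $x$ is semisimple then it has at least three distinct eigenvalues.

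The right-hand side of \eqref{e:two} is less than $1$ in every case, except for $A_5$ with $p=2$. There $G_0$ is orthogonal, and \eqref{e:dim} gives $d(x) \geqs 108$ for all $x \in \PGL(V)$ outside $\mathcal{X}$. So $|x^G|>q^{108}/4$ for all $x \not\in \mathcal{X}$, including field automorphisms, and $\Sigma<0.71+0.02$.

It remains to treat the first two cases in (d). If $p=2$, then $H$ normalises an intermediate subgroup $\Sp_8(q)$ or $F_4(q)$ respectively, so it is not maximal. Let $H_0 = {\rm PSp}_4(q^2)$ with $q$ odd, so $G_0$ is orthogonal and $|H|<2fq^{20}$. The involutions contribute less than $3q^{12}/T_4<0.1$, by Proposition \ref{p:alpha}(ii). An element $x \in H_0$ of odd prime order acts as $y \otimes y^{(q)}$ with $y \in \Sp_4(q^2)$. If $y$ is a transvection, then $x = (J_3,J_2^4,J_1^5)$ and $d(x)=60$. The other unipotent elements have $d(x) \geqs 76$. A semisimple $x$ has at least three eigenvalues, each of multiplicity at most $8$, so $d(x) \geqs 70$. Therefore $|x^G|>q^{60}/27$ for all $x \in H$ of odd prime order, and these elements contribute less than $fq^{20}(q^{60}/27)^{-41/112}<0.4$.
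\end{proof}

\begin{lem}\label{l:spin}
We have $\Sigma<1$ if $H_0 = \O_9(q)$ and $V$ is the spin module.
\end{lem}

\begin{proof}
Here $G_0 = {\rm P\O}_{16}^{+}(q)$ and we take $\b = 41/112$. Let $W$ be the $9$-dimensional module for $X=B_4$, and write $d_0 = \dim x^X$. We first compute $d(x)$ for $x \in X$ of prime order $r$.

Suppose $r \ne 2,p$, and let $1,\zeta^{\pm t_1}, \ldots, \zeta^{\pm t_4}$ be the eigenvalues of $x$ on $W$, where $\zeta$ has order $r$ and $t_i \in \mathbb{Z}/r\mathbb{Z}$. The character of $\Lambda^2 V$ is that of $\Lambda^2 W \oplus \Lambda^3 W$, so the weights $0$, $\pm t_i$, $\pm t_i \pm t_j$ and $\pm t_i \pm t_j \pm t_k$ have multiplicities $8$, $4$, $2$ and $1$. Thus
\[
d(x) = 112-8z-4b-2c,
\]
where $z$, $b$ and $c$ count the vanishing expressions $t_i$, $t_i \pm t_j$ and $t_i \pm t_j \pm t_k$ with $i<j<k$. Three nonzero $t_i$ contribute at most $1$ to $c$. Let $\pi$ be the partition of $4-z$ recording the equalities $t_i = \pm t_j \ne 0$. We obtain the following table.
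\[
\begin{array}{l|ccccccccccc} \hline
\pi & 1^4 & 2,1^2 & 2^2 & 3,1 & 4 & 1^3 & 2,1 & 3 & 1^2 & 2 & 1 \\
d_0 & 32 & 30 & 28 & 26 & 20 & 30 & 28 & 24 & 24 & 22 & 14 \\
d(x) \geqs & 104 & 100 & 96 & 92 & 80 & 102 & 94 & 78 & 88 & 76 & 56 \\ \hline
\end{array}
\]

If $r=p$ is odd, we find the Jordan form on $V$ by restricting to $D_4$ and applying triality, or by restricting to $B_1^3$, $B_2D_2$ and a principal $A_1$ for the three classes that miss $D_4$. The result is as follows; in the sixth row, the second form occurs when $p=3$.
\[
\begin{array}{llll} \hline
\mbox{on } W & \mbox{on } V & d_0 & d(x) \geqs \\ \hline
2^2,1^5 & 2^4,1^8 & 12 & 44 \\
3,1^6 & 2^8 & 14 & 56 \\
2^4,1 & 3,2^4,1^5 & 16 & 60 \\
3,2^2,1^2 & 3^2,2^4,1^2 & 20 & 70 \\
3^2,1^3 & 3^4,1^4 & 22 & 76 \\
3^3 & 4^2,2^4 \mbox{ or } 3^4,2^2 & 24 & 78 \\ \hline
\end{array}
\qquad
\begin{array}{llll} \hline
\mbox{on } W & \mbox{on } V & d_0 & d(x) \geqs \\ \hline
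5,1^4 & 4^4 & 24 & 88 \\
4^2,1 & 5,4^2,1^3 & 26 & 90 \\
5,2^2 & 5,4^2,3 & 26 & 92 \\
5,3,1 & 5^2,3^2 & 28 & 94 \\
7,1^2 & 7^2,1^2 & 30 & 102 \\
9 & 11,5 & 32 & 108 \\ \hline
\end{array}
\]

Now let $r=2$. For $p=2$, we view $H_0$ as $\Sp_8(q)$ and use the labels of \cite{AS}. The classes $a_2$, $c_2$, $a_4$ and $c_4$ act on $V$ as $a_4$, $a_8$, $c_6$ and $c_8$, while $b_1$ and $b_3$ have $\nu(x)=8$. So $d(x) = 44$ for $a_2$, $d(x)=64$ for $c_4$, and $d(x) \geqs 56$ otherwise. For odd $p$, we have $d(x)=64$ if the $(-1)$-eigenspace on $W$ has dimension $4$ or $8$, and $d(x)=56$ otherwise.

Assume $q \geqs 3$. We add five contributions to $\Sigma$, using Lemma \ref{l:const} and Proposition \ref{p:class}.
\begin{itemize}
\item If $\pi$ has $j$ parts, then it accounts for at most $q^j$ classes of ${\rm SO}_9(q)$, each of size less than $1.3(3/2)^jq^{d_0}$. Since $r-1 \geqs 2j$, this gives at most $q^{d_0+j}$ subgroups. The total contribution is at most $4^{\b}\sum_{\pi} q^{d_0+j-\b d(x)}<0.29$.
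\item For odd $p$, each unipotent class of $X$ gives at most $q^{d_0}$ subgroups, and the total is at most $27^{\b}\sum q^{d_0-\b d(x)}<0.09$. For $p=2$, the class $a_2$ contributes less than $0.01$.
\item The involutions with $d(x)=64$ contribute less than $3q^{20}(q^{64}/8)^{-\b}<0.15$.
\item The remaining involutions, including field automorphisms, have $|x^G|>q^{56}/8$. There are fewer than $2q^{18}$ of them if $q=3$, and fewer than $4q^{18}$ if $q \geqs 4$. They contribute less than $0.28$.
\item Field automorphisms of odd prime order $r$ generate fewer than $2q^{36(1-1/r)}$ subgroups. In total they contribute less than $5fq^{-5}<0.01$, as $q \geqs 8$.
\end{itemize}
Hence $\Sigma<0.82$.

If $q=2$, then $H = \Sp_8(2)$ and we read off the class sizes from \cite{Atlas}. An element of order $r \geqs 5$ has $j \geqs 2$. We get $\Sigma<\sum_i A_iB_i^{-\b}<0.82$, where $A_i$ bounds the number of subgroups and $B_i$ is a lower bound for $|x^G|$:
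\[
\begin{array}{l|cccccc} \hline
x & a_2 & b_1,c_2,a_4,b_3 & c_4 & r=3,\, z=3 & r=3,\, z<3 & r \geqs 5 \\
A_i & 5355 & 401880 & 963900 & 5440 & 8.3 \cdot 10^6 & 5.8 \cdot 10^8 \\
B_i & 2^{43} & 2^{55} & 2^{63} & 2^{54} & 2^{74} & 2^{86} \\ \hline
\end{array} \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:main}: $H \in \mathcal{A}$}\label{s:alt}

Now $q=p$ and $A_m \leqs H \leqs S_m$, where $m = n+2$ if $p$ divides $m$, and $m=n+1$ otherwise. The group $G_0$ is orthogonal, except that $G_0 = \Sp_n(2)$ when $p=2$ and $m \equiv 2 \pmod 4$. We say that $x \in S_m$ has \emph{shape} $r^k$ if it is a product of $k$ disjoint cycles of prime length $r$. The elements of this shape generate
\[
N_{r,k} = \frac{m!}{(r-1)\,r^k\,k!\,(m-rk)!}
\]
subgroups. We write $e = (r-1)k$.

For $p=2$, let $B$ be the alternating form on $V$, and let $Q$ be the quadratic form if $G_0$ is orthogonal. The \emph{rank} of an involution $x$ is $\dim[V,x]$, and $x$ is \emph{alternating} if $B(v,vx)=0$ for all $v$. By \cite[Sections 3.4, 3.5]{BG}, for even $t$ the group $\Sp_{2h}(t)$ contains
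\begin{equation}\label{e:inv}
\prod_{i=0}^{k-1}(t^{2h-2i}-1) \prod_{1 \leqs i<k/2}(1-t^{-2i})^{-1}
\end{equation}
non-alternating involutions of rank $k$, and they form one class. Alternating involutions have even rank $k$, and their number is \eqref{e:inv} divided by $t^k-1$. The non-alternating involutions of rank $k$ in $\OO_{2h}^{\pm}(2)$ also form one class, whose size is \eqref{e:inv} for $t=2$ divided by $2^k(1 \pm 2^{-h})$.

\begin{lem}\label{l:shape}
Let $x \in H$ have shape $r^k$.
\begin{itemize}
\item[{\rm (i)}] If $r$ is odd, then $d(x) \geqs \frac{1}{2}e(2n-rk-1+2\sigma)$, and Lemma \ref{l:const} holds with $c \leqs 27$.
\item[{\rm (ii)}] If $r=2 \ne p$, then $|x^G|>\frac{1}{4}p^{k(n-k)}$.
\item[{\rm (iii)}] If $r=p=2$ and $2k<m$, then $x$ is non-alternating of rank $k$ and $|x^G|>0.98 \cdot 2^{k(n-k+\sigma)}$.
\item[{\rm (iv)}] If $r=p=2$ and $2k=m$, then $x$ is alternating of rank $h-1+\sigma$, where $h=n/2$, and $|x^G|>2^{h(h-1+\sigma)-1}$.
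\end{itemize}
\end{lem}

\begin{proof}
In (i), the $b_i$ in \eqref{e:dim} are $n-e,k,\ldots,k$ and $o = n-e$, unless $r=p$ and $m=pk$. In that case $x$ acts as $(J_p^{k-2},J_{p-1}^2)$ or $(J_p^{k-1},J_{p-2})$, and \eqref{e:dim} gives the bound again. In (ii), $x$ acts as $(-I_k,I_{n-k})$. In (iii) and (iv), the rank and type are read off from the permutation module. The class sizes follow from \eqref{e:inv} and Lemma \ref{l:const}; in (iii), note that $x$ commutes with a transposition, so its class does not split in $G_0$.
\end{proof}

Suppose $p=2$ and $\iota>0$. Then $K$ is the stabiliser of a pair $\{u,u+1\}$ of endomorphisms of $V$, where
\begin{equation}\label{e:u}
u^2+u \in \{0,1\}, \qquad B(v,vu) = \left\{\begin{array}{ll} 0 & \mbox{if $\sigma=1$} \\ Q(v) & \mbox{if $\sigma=0$} \end{array}\right. \mbox{ for all $v \in V$.}
\end{equation}
The case $u^2=u$ gives the imprimitive subgroups, and $u^2=u+1$ the field extension subgroups.

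\begin{lem}\label{l:u}
In this situation, let $x$ be an involutory isometry fixing $\{u,u+1\}$.
\begin{itemize}
\item[{\rm (i)}] If $u^x = u+1$, then $x$ has rank $n/2$, and it is alternating if $\sigma=1$.
\item[{\rm (ii)}] If $u^x=u$ and $\sigma=0$, then $x$ is alternating.
\end{itemize}
\end{lem}

\begin{proof}
In (i) we have $xu+ux=x$. So $vu \not\in C_V(x)$ for $0 \ne v \in C_V(x)$, and thus $\dim C_V(x) = n/2$. If $\sigma=1$, then $u$ is self-adjoint and $B(v,vx) = B(vu,vx)+B(vx,vu) = 0$. In (ii), put $w = v+vx$. Then $B(v,vx) = Q(w) = B(w,wu) = 0$, since $[V,x]$ is $u$-invariant and totally isotropic.
\end{proof}

\begin{lem}\label{l:Agen}
We have $\Sigma<1$ if $p$ is odd or $n \geqs 22$.
\end{lem}

\begin{proof}
Suppose $n \geqs n_0$. We use the inequality $m!/(m-l)! \leqs (m-\frac{l-1}{2})^l$, together with $rk \leqs m \leqs n+2$. By Lemma \ref{l:shape}, the involutions in parts (ii) and (iii) contribute at most $2\Phi$ and $1.02\,\Phi$ respectively, where
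\[
\Phi = \sum_{k \geqs 1} \frac{1}{k!}\left(\frac{(z+5/2)^2}{2p^{\b z}}\right)^k, \qquad z = \max\{n_0+\sigma-k,\,k-2\}.
\]
Similarly, the elements of odd order contribute at most $6\Psi$ if $p$ is odd, and at most $2\Psi$ if $p=2$, where
\[
\Psi = \sum_{r \geqs 3}\sum_{k \geqs 1} \frac{1}{(r-1)k!}\left(\frac{y^r}{r\,p^{\b(r-1)(y-3+\sigma)}}\right)^k, \qquad y = \max\left\{n_0+\frac{5-rk}{2},\,\frac{rk+1}{2}\right\}.
\]
Indeed, the terms for a given $n$ are obtained by taking $z = n+\sigma-k$ and $y = n+\frac{5-rk}{2}$, and the brackets decrease for $z \geqs 7$ and $y \geqs 9$. They also decrease with $p$ and $\b$. We evaluate the sums at the following extreme values. (The terms with $k \geqs 16$ in $\Phi$, and with $rk \geqs 32$ in $\Psi$, total less than $10^{-3}$.)
\[
\begin{array}{lllllll} \hline
\mbox{Case} & p & \b & n_0 & \sigma & \Phi< & \Psi< \\ \hline
p \mbox{ odd}, \ \iota=0 & 3 & 13/30 & 15 & 0 & 0.22 & 0.01 \\
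p \mbox{ odd}, \ \iota>0 & 3 & 41/112 & 16 & 0 & 0.26^{*} & 0.03 \\
p=2, \mbox{ symplectic} & 2 & 5/12 & 24 & 1 & 0.48 & 0.18 \\
p=2, \mbox{ orthogonal}, \ \iota=0 & 2 & 5/11 & 22 & 0 & 0.55 & 0.18 \\
p=2, \mbox{ orthogonal}, \ \iota>0 & 2 & 89/220 & 22 & 0 & 0.17^{*} & 0.18 \\ \hline
\end{array}
\]
In the starred entries we omit shapes that have no fixed points on $G/K$. In the second row we omit $k=1$, since a subgroup of type $\GL_{n/2}(p)$ or $\GU_{n/2}(p)$ contains no reflections. In the last row, Lemma \ref{l:u} leaves only the term $k = n/2 \geqs 11$.

This settles odd $p$. If $p=2$ and $m=2h+2$, the involutions in Lemma \ref{l:shape}(iv) contribute at most
\begin{equation}\label{e:fpf}
1 \cdot 3 \cdots (2h+1) \cdot 2^{-\b(h(h-1+\sigma)-1)} < 0.02,
\end{equation}
and so $\Sigma<0.57+0.02+0.36<1$.
\end{proof}

We are left with $p=2$ and
\[
(G_0,m) = (\Sp_{20}(2),22), \; (\O_{20}^{-}(2),21), \; (\O_{18}^{-}(2),20), \; (\Sp_{16}(2),18), \; (\O_{16}^{+}(2),17).
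\]
By \cite[Corollary 2]{BW}, we may assume $K$ is geometric, so its type is given in \cite[Section 3.5]{KL}.

\begin{lem}\label{l:A20}
We have $\Sigma<1$ if $p=2$, $n=20$ and $K$ is geometric.
\end{lem}

\begin{proof}
For $(p,\b,n_0,\sigma) = (2,2/5,20,1)$ we have $\Psi<0.1$. This also covers the orthogonal case, since there $\b=9/20$, and $\frac{9}{20}(y-3) \geqs \frac{2}{5}(y-2)$ for $y \geqs 11$. So the elements of odd order contribute less than $0.2$. The bound \eqref{e:fpf} still holds for $m=22$. It remains to show that the shapes $2^k$ with $2k<m$ contribute less than $0.78$.

If $\iota=0$, then $K$ contains at most $75$ transvections (the maximum is attained by $\Sp_4(2) \wr S_5$), so $k=1$ contributes less than $0.04$. The terms with $k \geqs 2$ total at most $1.02\sum_{k} N_{2,k}\,2^{-9k(20-k+\sigma)/20}<0.45$.

Otherwise $K = \Sp_{10}(2) \wr S_2$ or $\Sp_{10}(4).2$. By Lemma \ref{l:u}(i) and \eqref{e:inv}, the number of non-alternating involutions of rank $k$ in $K$ is at most $2046$ for $k=1$, and at most $1023 \cdot 1533$ for $k=2$. In general it is at most
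\[
1.453^2\sum_{i+j=k}2^{i(11-i)+j(11-j)}<3.2 \cdot 2^{11k-k^2/2}.
\]
So the contribution is less than $0.451+0.126+3.3\sum_{k=3}^{10}N_{2,k}\,2^{-k(20-k)/2}<0.71$.
\end{proof}

For $n \in \{16,18\}$, the types of $K$ are as follows.
\[
\begin{array}{llll} \hline
G_0 & \mbox{I} & \mbox{II} & \mbox{III} \\ \hline
\O_{18}^{-}(2) & \OO_6^{-}(2) \wr S_3, \; \OO_2^{-}(2) \wr S_9, \; \OO_6^{-}(8) & \GU_9(2) & \\
\Sp_{16}(2) & \Sp_4(2) \wr S_4 & \Sp_8(4) & \Sp_8(2) \wr S_2 \\
\O_{16}^{+}(2) & \OO_4^{-}(2) \wr S_4, \; \OO_2^{-}(2) \wr S_8, \; \mathcal{C}_7 & \GL_8(2), \; \GU_8(2), \; \OO_8^{+}(4) & \OO_8^{\pm}(2) \wr S_2 \\ \hline
\end{array}
\]

\begin{lem}\label{l:AI}
We have $\Sigma<1$ if $K$ is in column {\rm I}.
\end{lem}

\begin{proof}
Let $u_k$ be the number of involutions of rank $k$ in $K$. If $K \leqs L \wr S_t$ is imprimitive with blocks of dimension $a$, then $u_k$ is at most the coefficient of $z^k$ in
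\[
\sum_{c} \frac{t!}{2^c\,c!\,(t-2c)!}\,(|L|z^a)^c\,F(z)^{t-2c}.
\]
Here $F = 1+3z$, $1+10z+15z^2$, $1+15z+60z^2$ or $1+36z+315z^2+540z^3$, for $L = \OO_2^{-}(2)$, $\OO_4^{-}(2)$, $\Sp_4(2)$ or $\OO_6^{-}(2)$ respectively. The group $\OO_6^{-}(8).3$ has $u_1=u_2=0$, $u_3 = 32832$ and fewer than $1.6 \cdot 10^8$ involutions. A $\mathcal{C}_7$-subgroup has $u_1=u_2=u_3=0$ and order less than $2^{20}$. This gives the first five columns of upper bounds below.
\[
\begin{array}{l|lllll|ll} \hline
G_0 & u_1 & u_2 & u_3 & i_2(K) & |K| & \Sigma_2 & \Sigma_{\rm odd} \\ \hline
\O_{18}^{-}(2) & 108 & 4833 & 116316 & 8.5 \cdot 10^8 & 2^{50} & 0.35 & 0.17 \\
\Sp_{16}(2) & 60 & 1590 & 24300 & 6 \cdot 10^7 & 2^{43} & 0.23 & 0.27 \\
\O_{16}^{+}(2) & 40 & 660 & 5800 & 4.3 \cdot 10^6 & 2^{36} & 0.24 & 0.5 \\ \hline
\end{array}
\]
For $x$ of shape $r^k$, let $w_{r,k}$ be the upper bound for $N_{r,k}/|x^G|$ given by Lemmas \ref{l:shape} and \ref{l:const}. Different shapes lie in different $G$-classes, and $w_{2,k} \leqs w_{2,4}$ for $k \geqs 4$. So the involutions contribute at most
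\[
\Sigma_2 = w_{2,1}u_1+w_{2,2}u_2+w_{2,3}u_3+w_{2,4}\,i_2(K).
\]
To the shapes $3^1$, $3^2$, $3^3$, $5^1$ and $7^1$ we apply Theorem \ref{t:fpr} with $\iota=0$. All other odd shapes have $w_{r,k} \leqs w_{3,4}$, so together they contribute at most $w_{3,4}|K|$. This yields the bound $\Sigma_{\rm odd}$, and $\Sigma_2+\Sigma_{\rm odd}<1$ in each row.
\end{proof}

Let $I$ be the full isometry group of $V$. Since $I = G_0S_m$, in the remaining cases it suffices to find a regular orbit of $S_m$ on the $I$-orbit of the structure that defines $K$. So we may assume $G=I$ and $H=S_m$.

\begin{lem}\label{l:AII}
The pair $(H,K)$ is regular if $K$ is in column {\rm II}.
\end{lem}

\begin{proof}
We have $|\OO_{16}^{+}(2):\OO_8^{+}(4)| = |\Sp_{16}(2):\Sp_8(4)|$, so $\OO_{16}^{+}(2)$ is transitive on the cosets of $\Sp_8(4).2$ in $\Sp_{16}(2)$. As $S_{17}<S_{18}$, the type $\OO_8^{+}(4)$ follows from the type $\Sp_8(4)$. We may therefore assume that $K$ is described by \eqref{e:u}.

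\vspace{1mm}
\noindent \emph{Elements of odd order.} Fix the value of $u^2+u$. On a nondegenerate space of dimension $2h$, the number of solutions of \eqref{e:u} is zero or is the appropriate one of
\[
|\Sp_{2h}(2):\Sp_h(4)|, \quad |\OO_{2h}^{+}(2):\GL_h(2)|, \quad |\OO_{2h}^{\pm}(2):\GU_h(2)|.
\]
Write this index as $\theta_h2^{h(h-1+\sigma)}$. For $h \leqs n/2$, the order formulae give $\theta_h/\theta_{n/2}<1.4$ in the first case and $\theta_h/\theta_{n/2}<2$ in the other two.

Let $x$ have shape $r^k$ with $r$ odd. If $x$ fixes $\{u,u+1\}$, then it commutes with $u$, so $u$ preserves $C_V(x)$ and $[V,x]$, the latter of dimension $e$. We claim that there are at most $2^{ek/4+1}$ possibilities for $u$ on $[V,x]$.

If $r \ne 7,17$, then $2$ is a primitive root modulo $r$, and $[V,x]$ is a $k$-dimensional unitary space over $\F_{t^2}$, where $t = 2^{(r-1)/2}$. Now $u$ is determined by its two eigenspaces. Depending only on $r$ and the type of $K$, these are either orthogonal and nondegenerate, or both totally isotropic. The number of choices is at most $\sum_j t^{2j(k-j)}$ or $|\GU_k(t):\GL_{k/2}(t^2)|$ respectively, and both are less than $2t^{k^2/2}$, as required. If $r=7$, then $k \leqs 2$ and $u$ is determined by its action on a $k$-dimensional $\F_8$-space, so there are at most $2$ or $74$ choices. If $r=17$, there are at most $4$. This proves the claim, and hence
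\[
\fpr(x) < \left\{\begin{array}{ll} 2.8 \cdot 2^{-e(2n-rk)/4} & \mbox{if $\sigma=1$,} \\ 4 \cdot 2^{-e(2n-rk-2)/4} & \mbox{if $\sigma=0$.} \end{array}\right.
\]
For $\sigma=1$, we have $\fpr(x)=0$ unless $4$ divides $e$, since $[V,x]$ must be a symplectic $\F_4$-space. Multiplying by $N_{r,k}$ and summing, we find that the elements of odd order contribute less than $0.46$, $0.028$ and $0.15$ for $m=17$, $18$ and $20$ respectively.

\vspace{1mm}
\noindent \emph{Involutions, $\sigma=0$.} Put $h=n/2$. The group $K$ contains fewer than $2^{h(h+1)/2+1}$ involutions that interchange $u$ and $u+1$. If $m=17$, then only the shape $2^8$ has fixed points, by Lemma \ref{l:u}, and it contributes less than $N_{2,8}\,2^{37-64}/0.98<0.27$. If $m=20$, the shape $2^9$ contributes less than $N_{2,9}\,2^{46-81}/0.98<0.2$. The only other relevant shape is $2^{10}$. It contributes less than $N_{2,10}\,2^{40-71}<0.31$, because $\GU_9(2)$ has fewer than $2^{40}$ involutions of rank $4$ over $\F_4$. So $\Sigma<1$ in both cases.

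\vspace{1mm}
\noindent \emph{Involutions, $\sigma=1$.} Here $m=18$. By Lemma \ref{l:u}(i), the $G$-conjugates in $K$ of an element of shape $2^k$ with $k \leqs 8$ are the non-alternating involutions of rank $k/2$ in $\Sp_8(4)$. For $k=9$, they are the alternating involutions of rank $4$ in $\Sp_8(4)$, together with the $|\Sp_8(4):\Sp_8(2)|$ field automorphisms. From \eqref{e:inv} we get
\[
\begin{array}{l|ccccc} \hline
k & 2 & 4 & 6 & 8 & 9 \\
N_{2,k}\,\fpr(x) < & 0.5604 & 0.21 & 0.1371 & 0.0723 & 0.1822 \\ \hline
\end{array}
\]
This is not quite enough, but we can discard the shape $2^4$.

Suppose $x$ has shape $2^4$ and fixes $\{u,u+1\}$, so it commutes with $u$. Write $x-1 = \sum_{i=1}^4 B(\,\cdot\,,v_i)v_i$, where the $v_i$ correspond to the four transpositions. Then $u$ preserves $\langle v_1, \ldots, v_4 \rangle$. Since $u$ is self-adjoint and commutes with $x$, its matrix $M$ in this basis is symmetric. Regard the off-diagonal entries of $M$ as a graph on four vertices.

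The diagonal entries of the equation $M^2=M+1$ show that all degrees are odd, so the graph is a star, a complete graph or a perfect matching. Now consider the off-diagonal entries. A star is impossible, as two leaves are non-adjacent and have exactly one common neighbour. A complete graph would force $M_{ii} \ne M_{jj}$ for all $i \ne j$, which is absurd. So the graph is a matching, and the product of two of the four transpositions commutes with $u$.

Thus every nontrivial point stabiliser in $H$ contains an element of prime order whose shape is not $2^4$. The proportion of points with nontrivial stabiliser is therefore less than
\[
0.5604+0.1371+0.0723+0.1822+0.028 = 0.98. \qedhere
\]
\end{proof}

\begin{lem}\label{l:AIII}
The pair $(H,K)$ is regular if $K$ is in column {\rm III}.
\end{lem}

\begin{proof}
Let $\Gamma$ be the graph with vertices $a_1, \ldots, a_4, b_1, \ldots, b_5$, whose $16$ edges are those of the path $b_1b_2b_3b_4b_5$ together with
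\[
a_1 \sim b_2,b_3,b_5; \qquad a_2 \sim b_1,b_3,b_5; \qquad a_3 \sim b_1,b_4,b_5; \qquad a_4 \sim b_1,b_2,b_4.
\]
Let $S_{18}$ act on the set consisting of these edges and two further points $\ast$ and $\infty$. Then $V$ is the space of even subsets modulo complementation, and $B$ is the parity of the intersection. Identify each vertex with the set of edges containing it, adding $\ast$ in the case of each $a_i$. This gives nine $4$-sets with sum zero. Let $U$ be their span.

The $a_i$ span a nondegenerate $4$-space, since $B(a_i,a_j)=1$ for $i \ne j$. The vectors
\[
b_1+a_1, \quad b_3+a_1+a_2, \quad b_4+a_3+a_4, \quad b_2+a_1+a_4
\]
are orthogonal to this space, and their Gram matrix is the adjacency matrix of a path, which is nonsingular. So $U$ is nondegenerate of dimension $8$. We claim that $\{U,U^{\perp}\}$ has trivial stabiliser in $S_{18}$.

First we find the $4$-sets in $U$. Every vector of $U$ is the sum of a set $Z$ of at most four vertices. This sum has size $4|Z|-2\mu$, where $\mu$ is the number of edges inside $Z$ plus $\lfloor j/2 \rfloor$, and $j$ is the number of $a_i$ in $Z$. If $|Z|>1$, then size $4$ requires $|Z|=4$ and $\mu=6$. This does not occur, since the $b_i$ span no triangle and no two $a_i$ are joined to both ends of an edge of the path. Size $14$ requires $|Z|=4$ and $\mu=1$. Each $a_i$ misses just two vertices of the path, these four pairs are distinct, and no $b_i$ lies in three of them. It follows that $Z = \{a_4,b_1,b_3,b_5\}$, and the complement of its sum is
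\[
Y = \{\infty, \, a_4b_1, \, a_1b_2, \, a_3b_4\}.
\]
So $U$ contains exactly ten $4$-sets, and any two of them share at most one point.

On the other hand, $U^{\perp}$ contains the edge sets of the cycles $b_3a_1b_5a_2$ and $b_3a_1b_5b_4$, which share two points. So no permutation interchanges $U$ and $U^{\perp}$.

Suppose $g \in S_{18}$ fixes $U$. Then $g$ fixes $\infty$ and $\ast$, these being the only points lying in exactly one and exactly four of the ten sets. Hence $g$ fixes $Y$ and induces an automorphism of $\Gamma$ that preserves the path. It cannot reverse the path, since $\{b_1,b_3,b_4\}$ is not the neighbourhood of any $a_i$. So it fixes every vertex, and $g=1$. This proves the claim, and it settles the symplectic case.

For a point $j$, define $Q_j(v) = |v|/2 \bmod 2$, using the representative of $v$ that avoids $j$. Then $(V,Q_j)$ is the orthogonal module for the stabiliser $S_{17}$ of $j$, and $Q_j = Q_{\infty}+B(\,\cdot\,,\{j,\infty\})$. Take $j = b_3b_4$ and $z = b_1+b_2+a_4 \in U$. On the nine generators of $U$, we see that $B(\,\cdot\,,\{j,\infty\}) = B(\,\cdot\,,z)$. Since $|z|=6$, we have $Q_{\infty}(z)=1$, so the restrictions of $Q_{\infty}$ and $Q_j$ to $U$ have opposite types. Therefore $S_{17}$ has a regular orbit on the decompositions of each of the types $\OO_8^{\pm}(2) \wr S_2$.
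\end{proof}

This proves Theorem \ref{t:main}(i), and Corollary \ref{c:main} follows at once.

For part (ii), we may ignore the finitely many groups with $q=2$ and $n \leqs 20$, and it suffices to show that $\Sigma \to 0$. For $H \not\in \mathcal{A}$ and $n \geqs 64$, this is clear from the bounds in Lemma \ref{l:large}. If $H \not\in \mathcal{A}$ and $n \leqs 63$, then $q \to \infty$. Lemma \ref{l:cross} involves only finitely many groups $H_0$, and each bound in Lemmas \ref{l:def} and \ref{l:spin} is $O(fq^{-1})$. Finally, if $H \in \mathcal{A}$, then \eqref{e:fpf} and each term of $\Phi$ and $\Psi$ tend to $0$ as $n+p \to \infty$, and the terms are dominated by those of the convergent series in Lemma \ref{l:Agen}. This completes the proof of Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{AB} M. Anagnostopoulou-Merkouri and T.C. Burness, \emph{On the regularity number of a finite group and other base-related invariants}, arXiv:2405.15300.

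\bibitem{asch} M. Aschbacher, \emph{On the maximal subgroups of the finite classical groups}, Invent. Math. \textbf{76} (1984), 469--514.

\bibitem{AS} M. Aschbacher and G.M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.

\bibitem{FPR1} T.C. Burness, \emph{Fixed point ratios in actions of finite classical groups, I}, J. Algebra \textbf{309} (2007), 69--79.

\bibitem{FPR2} T.C. Burness, \emph{Fixed point ratios in actions of finite classical groups, II}, J. Algebra \textbf{309} (2007), 80--138.

\bibitem{BG} T.C. Burness and M. Giudici, \emph{Classical groups, derangements and primes}, Cambridge University Press, 2016.

\bibitem{BGS} T.C. Burness, R.M. Guralnick and J. Saxl, \emph{Base sizes for $\mathcal{S}$-actions of finite classical groups}, Israel J. Math. \textbf{199} (2014), 711--756.

\bibitem{BW} T.C. Burness and L. Wang, \emph{On the regularity of irreducible subgroups of finite classical groups}, arXiv:2607.03307.

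\bibitem{BW2} T.C. Burness and L. Wang, \emph{On the orders of irreducible subgroups of finite classical groups}, arXiv:2611.15410.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DPZ} L. Di Martino, M.A. Pellegrini and A.E. Zalesski, \emph{On generators and representations of the sporadic simple groups}, arXiv:1210.6152.

\bibitem{GS} R.M. Guralnick and J. Saxl, \emph{Generation of finite almost simple groups by conjugates}, J. Algebra \textbf{268} (2003), 519--571.

\bibitem{HM} G. Hiss and G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. \textbf{4} (2001), 22--63; Corrigenda, \textbf{5} (2002), 95--126.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

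\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. \textbf{205} (2002), 393--464.

\bibitem{L85} M.W. Liebeck, \emph{On the orders of maximal subgroups of the finite classical groups}, Proc. London Math. Soc. \textbf{50} (1985), 426--446.

\bibitem{LSh} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.

\bibitem{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

\bibitem{RZ} D.O. Revin and A.V. Zavarnitsine, \emph{Generation by conjugate elements of finite almost simple groups with a sporadic socle}, arXiv:2402.03673.

\end{thebibliography}

\end{document}
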